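# Generic q-Schur algebras for complex reflection groups, and a Jantzen–Schaper formula in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a finite complex reflection group. To each chamber in its parameter space we attach an endomorphism algebra of a module for the generic Hecke algebra. It is split quasi-hereditary over a Laurent polynomial ring over a ring of algebraic integers, with finitely many primes inverted. Every category $\mathcal O$ of a rational Cherednik algebra of $W$ is the module category of a specialization of one of these finitely many algebras. For Weyl groups we recover the algebra $A^+$ of Du, Parshall and Scott. We then prove a Jantzen–Schaper formula whose coefficients are read from the character table of $W$ and its power maps. For $A^+$ it holds in every good characteristic. Finally, we settle two problems of Du, Parshall and Scott on decomposition matrices of finite groups of Lie type.

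## Introduction

The $q$-Schur algebra of Dipper and James [DJ] governs the cross-characteristic representations of the finite general linear groups. Three facts make it useful. First, it is a Hecke endomorphism algebra which is quasi-hereditary over $\mathcal Z=\mathbb Z[t,t^{-1}]$, so it can be specialized to any field. Second, its complex specializations give categories familiar from Lie theory. Third, its standard modules satisfy the Jantzen–Schaper formula in every characteristic [JM1].

Two different objects have been proposed to play this role for other reflection groups.

One is the algebra $A^+$ of Du, Parshall and Scott [DPS22], attached to the weighted Coxeter system $(W,S,L)$ of a finite group of Lie type. It is built from Kazhdan–Lusztig cell modules by extensions in an exact category. It becomes quasi-hereditary over the ring $\mathcal Z^\natural$ in which the bad primes are inverted. The construction gives little information about its decomposition matrix beyond unitriangularity.

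The other is the category $\mathcal O_c$ of a rational Cherednik algebra [GGOR, Ro]. It exists for every complex reflection group and every parameter $c$. However, it is linked to the Hecke algebra by monodromy, one parameter at a time, and this link cannot be reduced modulo a prime.

We show that both are specializations of one algebraic object. The real parameter space of $W$ is divided into finitely many chambers. The generic Hecke algebra $\mathcal H$ is defined over a Laurent polynomial ring $\mathcal Z_W$, and each $c$ determines a complex point $\mathbf t(c)$ of this ring; see Section 1.

**Theorem A.** *Let $W$ be a finite complex reflection group and $\mathcal C$ a chamber. There exist an integer $N\geq1$ and an $\mathcal H[1/N]$-module $X$, finite and projective over $\mathcal Z_W[1/N]$ and having $\mathcal H[1/N]$ as a direct summand, such that $\mathsf A_{\mathcal C}=\operatorname{End}_{\mathcal H}(X)^{\rm op}$ has the following properties.*

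*(a) It is split quasi-hereditary over $\mathcal Z_W[1/N]$, with standard modules $\Delta(E)$, $E\in\operatorname{Irr}W$.*

*(b) For every $c$ with $\operatorname{Re}c\in\overline{\mathcal C}$, the module category of its specialization at $\mathbf t(c)$ is equivalent to $\mathcal O_c$. The equivalence matches standard modules, and it matches the Schur functor with the functor $\mathrm{KZ}$.*

*(c) Over $\mathbb Q\otimes\mathcal Z_W$, its Morita class is independent of the choices made in its construction.*

For $G(m,1,n)$, algebraic models of category $\mathcal O$ were found by Rouquier [Ro] in certain chambers and by Webster [We] in general. The proof of Theorem A is uniform in $W$, needs no cell theory, and excludes no parameters. It does not make $N$ explicit.

### 0.1. Further results and applications

Let $(W,S,L)$ be a standard finite Coxeter system in the sense of [DPS22]. We exclude type ${}^2F_4$, so that $W$ is a Weyl group. Extend $L|_S$ to a class function on the reflections, again written $L$. Let $z_E(L)\in\mathbb Z$ be the scalar by which $\sum_sL(s)s$, summed over all reflections, acts on $E$. Throughout, $A^+$ is formed with the height function given by these integers; see Section 4.

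**Theorem B.** *If $\operatorname{Re}\lambda>0$, the specialization of $A^+$ at $t=e^{\pi i\lambda}$ has module category $\mathcal O_{\lambda L}$. If $L\in\overline{\mathcal C}$, then over $\mathbb Q[t,t^{-1}]$ the algebra $A^+$ is Morita equivalent to a specialization of $\mathsf A_{\mathcal C}$.*

For equal parameters and $t^2\neq-1$, a local comparison of this kind appears in [DPS15, DPS18].

Theorem B carries information from Dunkl operators to all good characteristics. Let $\psi_m(w)$ be the trace of $w^m$ on the reflection representation, and let $\Phi_d$ be the $d$-th cyclotomic polynomial.

**Theorem C.** *Let $\mathcal V$ be a discrete valuation ring and a $\mathcal Z^\natural$-algebra, with valuation $\nu$ and residue field $k$. Assume that $A^+$ is semisimple over the fraction field of $\mathcal V$. Then the Jantzen filtration of $\Delta(E)_k$ satisfies*
$$\sum_{i>0}[\Delta(E)_k^{\,i}]=\sum_{E'}\ \sum_{d\mid\delta,\ d\geq3}\langle E\otimes\psi_{\delta/d},E'\rangle\ \nu(\Phi_d(t))\ [\Delta(E')_k],$$
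*where $\delta=2(z_E(L)-z_{E'}(L))$ and the outer sum is over those $E'$ with $\delta>0$.*

Theorem 5.2 gives the same formula for every $\mathsf A_{\mathcal C}$. Sum formulas in terms of rim hooks were known for $q$-Schur algebras and cyclotomic $q$-Schur algebras [JM1, JM2]. Norm formulas for the Cherednik algebras of $G(m,1,n)$ are in [DG].

Now let $G$ be a finite group of Lie type with system $(W,S,L)$. Let $A$ be the endomorphism algebra of the sum of the $q$-permutation modules. Write $D$ and $D^+$ for the decomposition matrices of $A$ and $A^+$ at $t^2=q$, in a non-defining characteristic $r$. The matrix $D$ is a submatrix of the decomposition matrix of $G$. Problems 1 and 2 of [DPS22, §5.5] ask for the rank of $D$, and whether $D^+$ is also a submatrix.

We answer the first question in Theorem 6.2, in terms of Hecke algebras of relative Weyl groups with explicit parameters. We answer the second in Theorem 6.3: with the natural labelling of columns, it is not. In particular, our results do not determine the full decomposition matrix of $G$.

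### 0.2. Outline and guide for the proof of Theorem A

Section 2 describes the exact sequences of standardly filtered objects of $\mathcal O$ in terms of $\mathcal H$ alone. They are the sequences which stay exact on the kernels of certain polynomials in the braid reflections. The polynomials depend only on the chamber.

This step combines two known ideas: Rouquier's deformation principle [Ro, §4.2], and the quotient of $\mathcal O$ by modules supported in codimension two, used in [RSVV, Lo]. The resulting exact structure is a rank-one version of the fixed-point condition of [DPS22].

Section 3 extracts analogs of Specht modules from the regular representation and forms universal extensions of them, following the pattern of [DPS22]. Both operations are algebraic and commute with flat base change. Their properties can therefore be checked at each complex point, where Section 2 applies.

## 1. Preliminaries

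Modules are finitely generated left modules. For highest weight categories and split quasi-hereditary algebras over commutative rings, we follow [Ro, §4.1].

### 1.1. Chambers and Hecke algebras

Let $W\subset\mathrm{GL}(\mathfrak h)$ be a nontrivial finite complex reflection group. Let $\mathfrak c$ be the space of class functions on its set of reflections. For $c\in\mathfrak c$, the element $z=\sum_sc_ss$ acts on $E\in\operatorname{Irr}W$ by a scalar $z_E(c)$.

For a reflecting hyperplane $H$ with pointwise stabilizer $W_H$, and $\chi\in\operatorname{Irr}W_H$, put
$$k_{H,\chi}=\frac1{|W_H|}\sum_{1\neq s\in W_H}c_s(\chi(s)-1).$$
The $k_{H,\chi}$ with $\chi\ne1$, taken up to conjugacy, are coordinates on $\mathfrak c$. We use them to define $\mathfrak c_{\mathbb R}$ and $\operatorname{Re}c$. Each $z_E-z_{E'}$ is a linear form in these coordinates with integer coefficients [GGOR, §3.1].

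A *chamber* is a connected component of the complement in $\mathfrak c_{\mathbb R}$ of the zero sets of the nonzero forms $z_E-z_{E'}$ and $k_{H,\chi}-k_{H,\chi'}$. Fix a chamber $\mathcal C$. List $\operatorname{Irr}W$ as $E_1,\dots,E_n$ so that $z_{E_i}-z_{E_j}\geq0$ on $\mathcal C$ whenever $i<j$. Write $\chi'\geq\chi$ if $k_{H,\chi'}\geq k_{H,\chi}$ on $\mathcal C$.

Let $F$ be the character field of $W$, let $\mathfrak o$ be its ring of integers, and let $\mu$ be the number of roots of unity in $F$. Put $\mathcal Z_W=\mathfrak o[t_{H,\chi}^{\pm1}]$, with one variable for each coordinate and with $t_{H,1}=1$. The point $\mathbf t(c)$ is given by $t_{H,\chi}=\exp(2\pi ik_{H,\chi}/\mu)$.

Let $s_H\in W_H$ be the generator with eigenvalue $e^{2\pi i/|W_H|}$ on $\mathfrak h^*$, and let $T_H$ be a corresponding braid reflection. The algebra $\mathcal H$ is the quotient of the braid group algebra over $\mathcal Z_W$ by the relations
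$$\prod_\chi(T_H-q_{H,\chi})=0,\qquad q_{H,\chi}=\chi(s_H)\,t_{H,\chi}^{\mu}.$$

Over $\mathbb Q\otimes\mathcal Z_W$ it is free of rank $|W|$ [Et], so the same is true after inverting a suitable integer. It is split semisimple over the fraction field [Ma]. Its irreducible modules there are labelled by $\operatorname{Irr}W$, through the specialization $t_{H,\chi}\mapsto1$.

### 1.2. Category $\mathcal O$

The rational Cherednik algebra is generated by $W$ and by commuting families $x\in\mathfrak h^*$ and $y\in\mathfrak h$, with the usual action of $W$ and the relation
$$[y,x]=\langle x,y\rangle-\sum_sc_s\langle x-sx,y\rangle\,s.\tag{1.1}$$
On the part of degree $m$ of the standard module $\Delta(E)=\mathbb C[\mathfrak h]\otimes E$, we have
$$\sum_ix_iy_i=m-z_E+z,\tag{1.2}$$
where $(x_i)$ and $(y_i)$ are dual bases.

A *deformation ring* will mean the completed local ring $R$ of a linear subspace of $\mathfrak c$, at a point $c$ with $\operatorname{Re}c\in\overline{\mathcal C}$. It is a $\mathcal Z_W$-algebra through $\mathbf t$. We require $\mathcal H_K$ to be split semisimple, where $K$ is the fraction field of $R$. Only the subspaces $\mathfrak c$ and $\mathbb CL$ will be needed.

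Let $\mathcal O_R$ be category $\mathcal O$ over $R$, and let $\mathcal O_R^\Delta$ be its subcategory of standardly filtered objects. We use the following results.

**(O1)** $\mathcal O_R$ is a highest weight category over $R$, compatible with base change, and its closed fibre is $\mathcal O_c$. Its order is given by $E<E'$ if $z_{E'}(c)-z_E(c)\in\mathbb Z_{>0}$. In particular, $\operatorname{Ext}^1(\Delta(E_j),\Delta(E_l))=0$ for $l\geq j$. See [GGOR, §2] and [Ro, §5.1].

**(O2)** There is a projective object $P_{\rm KZ}$ with $\operatorname{End}(P_{\rm KZ})^{\rm op}=\mathcal H_R$, which represents the functor $\mathrm{KZ}$. The module $K\otimes\mathrm{KZ}\,\Delta(E)$ is the irreducible module labelled $E$. Hence $\mathrm{KZ}$ becomes an equivalence over $K$. See [GGOR, §5] and [Ro, §5.2].

**(O3)** For a parabolic subgroup $W'$, there is an adjoint pair $(\operatorname{Ind},\operatorname{Res})$ of exact functors between the categories $\mathcal O$ of $W'$ and $W$. The functor $\mathrm{KZ}$ intertwines them with induction and restriction for Hecke algebras. The support in $\mathfrak h$ of a simple object is a union of intersections of reflecting hyperplanes. It contains $\mathfrak h^{W'}$ exactly when the restriction is nonzero. See [BE, §3] and [Sh, §2]; the versions over $R$ are those used in [RSVV, Lo].

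## 2. An exact category of Hecke modules

Put
$$p_{H,\chi}=\prod_{\chi'\geq\chi}(T_H-q_{H,\chi'}),\qquad Y=\bigoplus_{H,\chi}\mathcal H/\mathcal Hp_{H,\chi}.$$
For the least $\chi$ we have $p_{H,\chi}=0$, so $\mathcal H$ is a summand of $Y$.

A short exact sequence of $\mathcal H$-modules is *$\flat$-exact* if it stays exact under $\operatorname{Hom}_{\mathcal H}(Y,-)$. Over a Noetherian $\mathcal Z_W$-algebra $Z$, the classes of such sequences form the module
$$\operatorname{Ext}^1_\flat(M'',M')=\ker\Big(\operatorname{Ext}^1_{\mathcal H}(M'',M')\to\operatorname{Hom}_Z\big(\operatorname{Hom}_{\mathcal H}(Y,M''),\operatorname{Ext}^1_{\mathcal H}(Y,M')\big)\Big).$$
This description shows that $\operatorname{Ext}^1_\flat$ commutes with flat base change.

In the rest of this section, $R$ is a deformation ring.

**Lemma 2.1.** *There is a projective object $P_1\in\mathcal O_R$, with $P_{\rm KZ}$ as a summand, such that $\mathrm{KZ}(P_1)\cong Y_R$. A simple object $\mathsf L$ with $\operatorname{Hom}(P_1,\mathsf L)=0$ is supported in codimension at least two.*

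*Proof.* Suppose first that $W=W_H$. Write $\chi\sim\chi'$ if $q_{H,\chi}$ and $q_{H,\chi'}$ agree at the closed point. By (1.2), the multiplicity $[\Delta(\chi'):\mathsf L(\chi)]$ is $1$ if $\chi'\sim\chi$ and $\chi'\geq\chi$, and is $0$ otherwise. Let $p$ be the product of the $T_H-q_{H,\chi'}$ over these $\chi'$. By reciprocity, the projective cover $P(\chi)$ has a $\mathrm{KZ}$-image of rank $\deg p$.

The component of $P_{\rm KZ}$ in this block has a subobject $Q$ whose standard sections are these $\Delta(\chi')$, with $\Delta(\chi)$ on top. Then $\mathrm{KZ}(Q)$ is the annihilator of $p$ in $\mathcal H_R$. It is therefore isomorphic to the local ring $R[T_H]/(p)$.

Lift $P(\chi)\to\Delta(\chi)$ to a map $P(\chi)\to Q$. Its image under $\mathrm{KZ}$ is surjective, since the target is local. Comparing ranks shows that it is bijective.

By the Chinese remainder theorem, $R[T_H]/(p_{H,\chi})$ is a direct sum of modules of this kind, one of which is $\mathrm{KZ}\,P(\chi)$. So $Y_R$ is the image of a projective generator.

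In general, let $P_1$ be the sum over $H$ of the objects induced from these generators. By (O3), it is projective and has image $Y_R$. The summands for the least $\chi$ represent $\mathrm{KZ}$. If $\operatorname{Hom}(P_1,\mathsf L)=0$, then $\mathsf L$ restricts to zero for every $W_H$, so its support contains no hyperplane. ∎

**Lemma 2.2.** *Let $P$ be a projective object with $P_{\rm KZ}$ as a summand. Let $\Phi=\operatorname{Hom}(P,-)$, and let $\Psi$ be its right adjoint. Let $M\in\mathcal O_R^\Delta$, with closed fibre $\overline M$. Suppose that $\operatorname{Ext}^i_{\mathcal O_c}(\mathsf L,\overline M)=0$ for all $i\le a$ and all simple $\mathsf L$ killed by $\Phi$. Then the cone $C$ of $M\to\mathbf R\Psi\,\Phi M$ has no cohomology in degrees $\le a$.*

*Proof.* We may compute $\mathbf R\Psi$ from a projective resolution of the $\Phi$-image of a projective generator. That image is $R$-free. So $C$ is a bounded below complex of finite free $R$-modules, and its closed fibre $\overline C$ is the corresponding cone for $\overline M$.

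The cohomology of $\overline C$ is killed by $\Phi$. Let $i$ be the lowest degree in which it is nonzero, and let $\mathsf L$ be a simple subobject of $H^i(\overline C)$. By adjunction,
$$0\neq\operatorname{Hom}(\mathsf L,\overline C[i])\cong\operatorname{Ext}^{i+1}(\mathsf L,\overline M).$$
Hence $i\geq a$.

It follows that $C$ is homotopic over $R$ to a complex of free modules in degrees $\geq a$. Thus $H^a(C)$ is torsion-free. It is also torsion, by (O2), so it is zero. ∎

**Proposition 2.3.** *For $M',M''\in\mathcal O_R^\Delta$, the functor $\mathrm{KZ}$ induces isomorphisms*
$$\operatorname{Hom}(M'',M')\cong\operatorname{Hom}_{\mathcal H}(\mathrm{KZ}M'',\mathrm{KZ}M'),\qquad\operatorname{Ext}^1(M'',M')\cong\operatorname{Ext}^1_\flat(\mathrm{KZ}M'',\mathrm{KZ}M').$$

*Proof.* The module $\overline{M'}$ is free over $\mathbb C[\mathfrak h]$, while the objects killed by $\mathrm{KZ}$ are torsion. Lemma 2.2, with $P=P_{\rm KZ}$ and $a=0$, gives the first isomorphism.

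Consequently, on $\mathcal O_R^\Delta$,
$$\Phi_1:=\operatorname{Hom}(P_1,-)\cong\operatorname{Hom}_{\mathcal H}(Y_R,\mathrm{KZ}(-)).$$
So $\mathrm{KZ}$ takes exact sequences in $\mathcal O_R^\Delta$ to $\flat$-exact sequences. The induced map on $\operatorname{Ext}^1$ is injective, by the first isomorphism.

Suppose $\mathsf L$ is supported in codimension at least two. An extension of $\mathsf L$ by the free module $\overline{M'}$ splits over $\mathbb C[\mathfrak h]$. Its $\mathbb C[\mathfrak h]$-torsion submodule is stable under the Cherednik algebra, so the extension splits in $\mathcal O_c$. By Lemma 2.1 we may therefore apply Lemma 2.2 with $P=P_1$ and $a=1$. It shows that $\Phi_1$ is bijective on $\operatorname{Ext}^1(M'',M')$.

Now take a $\flat$-exact extension of $\mathrm{KZ}M''$ by $\mathrm{KZ}M'$, and apply $\operatorname{Hom}_{\mathcal H}(Y_R,-)$. The result is an extension of $\Phi_1M''$ by $\Phi_1M'$, so it comes from $\mathcal O_R$. Restriction to the summand $\mathcal H_R$ of $Y_R$ recovers the given extension. ∎

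## 3. The construction and quasi-heredity of $\mathsf A_{\mathcal C}$

We work first over $Z=\mathbb Q\otimes\mathcal Z_W$. Every complex point of $Z$ equals $\mathbf t(c)$ for some $c$ with $\operatorname{Re}c\in\mathcal C$, because an open cone meets every coset of a lattice. So the completed local rings $R$ of $\mathfrak c$ at such points form a faithfully flat family of $Z$-algebras.

Let $e_i$ be the central idempotent belonging to $E_i$ over the fraction field of $Z$. Define
$$I_i=\{h\in\mathcal H_Z\mid he_j=0\text{ for all }j>i\},\qquad M_i=I_ie_i\cong I_i/I_{i-1}.$$
Choose a minimal left ideal $V_i$ in the simple component belonging to $e_i$, and put
$$S(E_i)=M_i\cap V_i.$$
These modules take the place of Specht modules.

**Lemma 3.1.** *For each $R$ as above,*
$$R\otimes M_i\cong\mathrm{KZ}\,\Delta(E_i)^{\oplus\dim E_i}\quad\text{and}\quad R\otimes S(E_i)\cong\mathrm{KZ}\,\Delta(E_i).$$

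*Proof.* By (O1), $P_{\rm KZ}$ has an increasing filtration whose $i$-th section is a direct sum of copies of $\Delta(E_i)$. Its image under $\mathrm{KZ}$ is a filtration of $\mathcal H_R$ with $R$-free sections, and the $i$-th section is generically $E_i$-isotypic. There is only one such filtration, namely $(R\otimes I_i)$. This proves the first assertion.

Write $U=\mathrm{KZ}\,\Delta(E_i)$. The submodule $K\otimes V_i$ of $U_K^{\oplus\dim E_i}$ has the form $U_K\otimes v$ for some vector $v$. Since $R$ is factorial, we may take the coordinates of $v$ in $R$ and with no common factor. Since $U$ is free, the intersection of $U_K\otimes v$ with $U^{\oplus\dim E_i}$ is $U\otimes v$. ∎

**Construction 3.2.** Fix $i$, and put $X_i^{(i)}=S(E_i)$. For $j=i-1,\dots,1$ in turn, choose generators $\xi_1,\dots,\xi_a$ of the $Z$-module $\operatorname{Ext}^1_\flat(X_i^{(j+1)},S(E_j))$. Let
$$0\to S(E_j)^{\oplus a}\to X_i^{(j)}\to X_i^{(j+1)}\to0\tag{3.1}$$
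be the extension with components $\xi_1,\dots,\xi_a$. Finally, put
$$X_i=X_i^{(1)},\qquad X=\mathcal H_Z\oplus\bigoplus_iX_i,\qquad\mathsf A=\operatorname{End}_{\mathcal H}(X)^{\rm op}.$$

**Proposition 3.3.** *For each $R$, the sequences (3.1) become $\mathrm{KZ}$-images of exact sequences in $\mathcal O_R^\Delta$. The module $R\otimes\bigoplus_iX_i$ is the image of a projective generator of $\mathcal O_R$.*

*Proof.* Fix $i$. We show, by descending induction on $j$, that $R\otimes X_i^{(j)}=\mathrm{KZ}(P^{(j)})$ for some $P^{(j)}\in\mathcal O_R^\Delta$ with
$$\operatorname{Ext}^1(P^{(j)},\Delta(E_l))=0\qquad(l\geq j).\tag{3.2}$$
For $j=i$, this follows from Lemma 3.1 and (O1).

Suppose $P^{(j+1)}$ is given. By Proposition 2.3 and flatness, the $\xi$'s generate $\operatorname{Ext}^1(P^{(j+1)},\Delta(E_j))$, and (3.1) lifts to an exact sequence
$$0\to\Delta(E_j)^{\oplus a}\to P^{(j)}\to P^{(j+1)}\to0.$$
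Apply $\operatorname{Hom}(-,\Delta(E_l))$. For $l=j$ the connecting map is surjective, and for $l>j$ its target is zero. Since $\operatorname{Ext}^1(\Delta(E_j),\Delta(E_l))=0$ for $l\geq j$, we obtain (3.2).

Thus $P^{(1)}$ has no nonsplit extension by a standardly filtered object. It is also a quotient of a projective object by a standardly filtered subobject. Hence it is projective. It maps onto $\Delta(E_i)$, so the sum over all $i$ is a generator. ∎

**Proof of Theorem A.** Define $\mathsf A$-modules
$$\Delta(E_i)=\operatorname{Hom}_{\mathcal H}(X,S(E_i)),\qquad P(E_i)=\operatorname{Hom}_{\mathcal H}(X,X_i).$$
By Propositions 2.3 and 3.3, $R\otimes\mathsf A$ is the opposite endomorphism algebra of a projective generator of $\mathcal O_R$. This gives an equivalence
$$(R\otimes\mathsf A)\text{-mod}\simeq\mathcal O_R.$$
It matches the objects $\Delta(E_i)$ on the two sides. It matches the idempotent belonging to the summand $\mathcal H_Z$ with $\mathrm{KZ}$. This argument applies whenever $\operatorname{Re}c\in\overline{\mathcal C}$, and passing to closed fibres proves (b).

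The following statements hold over every $R$, hence over $Z$.

1. Each $\Delta(E_i)$ is projective over the base ring, and so is $X$.
2. $\operatorname{End}\Delta(E_i)$ is the base ring, and $\operatorname{Hom}(\Delta(E_i),\Delta(E_j))=0$ for $i\neq j$.
3. The functor $\operatorname{Hom}_{\mathcal H}(X,-)$ is exact on the sequences (3.1). Hence $P(E_i)$ maps onto $\Delta(E_i)$, with kernel filtered by modules $\Delta(E_j)$, $j<i$.
4. The module $\bigoplus_iP(E_i)$ is a projective generator.

These give the axioms of a highest weight category [Ro, Def. 4.11]. So $\mathsf A$ is split quasi-hereditary over $Z$, by [Ro, Th. 4.16].

The construction involves finitely many finite modules and maps, so it is defined over some $\mathcal Z_W[1/N]$. Statements 1–4 amount to the vanishing of finitely many finite modules. They therefore hold after $N$ is enlarged. This defines $\mathsf A_{\mathcal C}$ and proves (a).

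Let $X'$ arise from other choices. Over each $R$, both $X$ and $X'$ are images of projective generators. Hence the composition map
$$\operatorname{Hom}(X,X')\otimes\operatorname{Hom}(X',X)\to\operatorname{End}(X')$$
is surjective over each $R$, and so over $Z$. Thus $X'$ is a summand of a power of $X$. By symmetry, the two endomorphism algebras are Morita equivalent. This proves (c). ∎

## 4. Comparison with $A^+$

Let $(W,S,L)$ be as in Section 0.1, and choose $\mathcal C$ with $L\in\overline{\mathcal C}$. Specialize $t_{H,\mathrm{sgn}}$ to $t^{-L(s)}$, and put $T_s=t^{2L(s)}T_H$. This gives the Hecke algebra of [DPS22] over $\mathcal Z$, which we also denote by $\mathcal H$. The parameter $c=\lambda L$ corresponds to $t=e^{\pi i\lambda}$.

Let $\mathbf 1_J$ be the index representation of the parabolic subalgebra $\mathcal H_J$, and write $M^{\mathcal H_J}=\operatorname{Hom}_{\mathcal H_J}(\mathbf 1_J,M)$. A short exact sequence is then $\flat$-exact precisely when it stays exact on $\mathcal H_{\{s\}}$-fixed points for all $s\in S$.

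If $E$ occurs in the left-cell module of $w$, then
$$z_E(L)=\mathbf a(w)-\mathbf a(ww_0);$$
see [GP, §9.4] and [Lu, Chs. 20–21]. By Lusztig's properties P4 and P11, which hold for standard finite systems, this integer is constant on two-sided cells and strictly increases as one goes down in $\le_{LR}$. Up to sign and an additive constant, it is therefore a height function in the sense of [DPS22]. For equal parameters it is the one used in [DPS15].

For a lattice $M$, let $M_{\geq a}$ be the largest submodule whose generic constituents $E$ all have $z_E(L)\geq a$. These submodules form the height filtration.

Let $X^+$ be the $\mathcal Z$-dual of the module $T^+$ of [DPS22, Constr. 2.4.12]. Then $A^+=\operatorname{End}_{\mathcal H}(X^+)^{\rm op}$. By [DPS22, §2.1 and Cor. 3.3.2], $X^+$ has the following properties.

**(X1)** The sections of its height filtration are direct sums of left-cell modules $S(\omega)$. Each step of the filtration is exact on $\mathcal H_J$-fixed points, for all $J\subseteq S$.

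**(X2)** Each $S(\omega)$ is the top section of a direct summand of $X^+$.

**(X3)** An extension of $X^+$ by $S(\omega)$ splits, provided that it induces split exact sequences on all sections, and exact sequences on all $(-)_{\geq b}^{\mathcal H_J}$.

**Proof of Theorem B.** Let $R$ be the completed local ring of $\mathbb CL$ at $\lambda L$. It is flat over $\mathcal Z$.

The sections of the height filtration of $\mathcal H$ are sums of left-cell modules, and every left cell occurs. Over $R$, the first paragraph of the proof of Lemma 3.1 shows that these sections are also direct sums of modules $\mathrm{KZ}\,\Delta(E)$. Here we use that, by (O1), standard objects with the same $z_E(L)$ have no extensions. The Krull–Schmidt theorem now gives
$$S(\omega)_R\cong\mathrm{KZ}(D_\omega),$$
where $D_\omega$ is a direct sum of objects $\Delta(E)$ with one common value $a=z_E(L)$. (Compare [CGG].) By (X1) and Proposition 2.3, it follows that $X^+_R\cong\mathrm{KZ}(P)$ for some $P\in\mathcal O_R^\Delta$.

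We claim that $P$ is projective. The hypotheses of (X3) on a class in $\operatorname{Ext}^1_{\mathcal H}(X^+,S(\omega))$ say exactly that it has zero image in
$$\operatorname{Ext}^1_{\mathcal H}(X^+_{\geq a},S(\omega))\ \oplus\bigoplus_{J,\ b\le a}\operatorname{Hom}_{\mathcal Z}\Big((X^+_{\geq b})^{\mathcal H_J},\operatorname{Ext}^1_{\mathcal H_J}(\mathbf 1_J,S(\omega))\Big).\tag{4.1}$$
Only finitely many $b$ are needed. So the map to (4.1) is injective, and it remains injective over $R$.

Consider an extension of $P$ by $D_\omega$ in $\mathcal O_R$. Its pull-back to $P_{\geq a}$ splits, by (O1). The standard object of $W_J$ attached to the trivial character is projective, because that character has the largest value of $z_E(L)$. By (O3) and Proposition 2.3,
$$(\mathrm{KZ}\,M)^{\mathcal H_J}=\operatorname{Hom}(\operatorname{Ind}\Delta(1),M)\qquad(M\in\mathcal O_R^\Delta).$$
This functor is exact. Applying it to the pull-backs to the $P_{\geq b}$, we see that our extension has zero image in (4.1). Hence it splits.

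Every $\Delta(E)$ is a summand of some $D_\omega$, so $P$ is projective. By (X2), it is a generator. Thus
$$(R\otimes A^+)\text{-mod}\simeq\mathcal O_R,\tag{4.2}$$
and the closed fibre gives the first assertion.

The standard module $\Delta(E)$ of $A^{+\natural}=\mathcal Z^\natural\otimes A^+$ is $\operatorname{Hom}_{\mathcal H}(X^+,S^\natural(E))$, where $S^\natural(E)$ is a summand of a left-cell module [DPS22, §§4.2–4.3]. So (4.2) matches standard modules.

Finally, specialize the module $X$ of Section 3 to $\mathbb Q[t,t^{-1}]$. Over each $R$, it too becomes the image of a projective generator. By Proposition 2.3, its endomorphism algebra commutes with this specialization. The proof of Theorem A(c) now gives the second assertion. ∎

## 5. A sum formula

Let $W$ again be any complex reflection group. Put
$$\psi_m(w)=\operatorname{tr}(w^m\mid\mathfrak h^*),\qquad n_{E,E'}(m)=\langle E\otimes\psi_m,E'\rangle.$$
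In a highest weight category, let $\beta_E:\Delta(E)\to\nabla(E)$ be the canonical map and $Q(E)$ its cokernel. Both commute with base change.

### 5.1. The local calculation

**Proposition 5.1.** *Let $R$ be a deformation ring and $\mathfrak P$ a prime of height one. In the Grothendieck group over the residue field of $\mathfrak P$,*
$$[Q(E)_{\mathfrak P}]=\sum_{E'}\sum_{m\geq1}n_{E,E'}(m)\operatorname{ord}_{\mathfrak P}(m-z_E+z_{E'})\,[\Delta(E')].$$

*Proof.* We work over $R_{\mathfrak P}$. On $\Delta(E)\otimes\Lambda^\bullet\mathfrak h^*$, consider the differentials
$$d=\sum_iy_i\otimes(x_i\wedge-),\qquad\partial=\sum_ix_i\otimes\iota(y_i).$$

We first recall a homotopy formula going back to Dunkl and Opdam [DO]. We have
$$d\partial+\partial d=\sum_ix_iy_i\otimes1+\sum_{i,l}[y_i,x_l]\otimes(x_i\wedge-)\iota(y_l).$$
For a reflection $s$, the derivation of $\Lambda^\bullet\mathfrak h^*$ extending $1-s$ is again $1-s$. So, by (1.1), the second sum acts on $j$-forms as $j-\sum_sc_s\,s\otimes(1-s)$. Together with (1.2), this gives
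$$d\partial+\partial d=m-z_E+z$$
in total degree $m$, where $z$ acts diagonally.

Fix $m\geq1$ and $E'$, and put
$$C^j=\operatorname{Hom}_W(E',\Delta(E)_{m-j}\otimes\Lambda^j\mathfrak h^*).$$
On $C^\bullet$, the operator $d\partial+\partial d$ is the nonzero scalar $\sigma=m-z_E+z_{E'}$. We compute the alternating sum $\chi(C)$ of the lengths of the cohomology of $(C,d)$.

The Koszul differential $\partial$ is exact. Put $B^j=\partial C^{j+1}=\ker(\partial|C^j)$, and let $b_j$ be its rank. Since $\partial d=\sigma$ on $B$, the sum $B+dB$ is direct and is an acyclic subcomplex for $d$. The map $\partial$ identifies the quotient complex in degree $j+1$ with $B^j/\sigma B^j$. As $\operatorname{rank}C^j=b_j+b_{j-1}$, we obtain
$$\chi(C)=\operatorname{ord}(\sigma)\sum_j(-1)^{j+1}b_j=\operatorname{ord}(\sigma)\sum_j(-1)^jj\operatorname{rank}C^j.$$

For $w\in W$, with traces and determinants taken on $\mathfrak h^*$,
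$$\frac{\sum_j(-u)^jj\operatorname{tr}(w\mid\Lambda^j\mathfrak h^*)}{\det(1-uw)}=u\frac{d}{du}\log\det(1-uw)=-\sum_{m\geq1}\psi_m(w)u^m.$$
Therefore $\chi(C)=-\operatorname{ord}(\sigma)\,n_{E,E'}(m)$.

As a graded module for $W$ and the $y_i$, the costandard object $\nabla(E)$ consists of the $E$-valued polynomials, with the $y_i$ acting by partial derivatives. So its analog of $(C,d)$ is a part of the ordinary de Rham complex, and is exact. The injective map $\beta_E$ commutes with $d$. Taking the quotient complex gives
$$\sum_j(-1)^j\operatorname{length}\operatorname{Hom}_W(E',Q(E)_{m-j}\otimes\Lambda^j\mathfrak h^*)=\operatorname{ord}(\sigma)\,n_{E,E'}(m).\tag{5.1}$$

Multiplication by $\sum_j(-1)^j\Lambda^j\mathfrak h^*$ takes the graded character of a standard module to that of its lowest weight space. So the coefficient of $[\Delta(E')]$ in $[Q(E)]$ is the sum over $m\geq0$ of the left side of (5.1). The term $m=0$ vanishes, since $\beta_E$ is bijective in degree zero. ∎

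### 5.2. Passage to arbitrary characteristic

Let $(Z,\mathsf A)$ be one of the pairs
$$(\mathcal Z_W[1/N],\mathsf A_{\mathcal C})\qquad\text{or}\qquad(\mathcal Z^\natural,A^{+\natural}).$$
The second algebra is split quasi-hereditary by [DPS22, Th. 4.3.4].

We need $Q(E)$ to vanish at each height one prime which contains a prime number. In the first case, we enlarge $N$ to ensure this. In the second case it is automatic. Indeed, at such a prime $\mathcal H$ is a product of matrix algebras [DPS22, §4.1], and hence so is $A^+$.

Suppose that $z_E-z_{E'}$ is positive on $\mathcal C$ in the first case, or at $L$ in the second. The function $\exp2\pi i(z_E-z_{E'})$ is a monomial in the variables of $Z$. Write it as $u^\delta$, where $\delta>0$ and the monomial $u$ is not a proper power. Define
$$J_{E,E'}=\prod_{m=1}^{\delta}\big(u-e^{2\pi im/\delta}\big)^{n_{E,E'}(m)}.$$
For all other pairs, put $J_{E,E'}=1$.

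**Theorem 5.2.** *Each $J_{E,E'}$ lies in the fraction field of $Z$. Let $\mathcal V$ be a discrete valuation ring and a $Z$-algebra, with valuation $\nu$, uniformizer $\varpi$ and residue field $k$. Assume that $\mathsf A$ is semisimple over the fraction field of $\mathcal V$. Let $\Delta(E)^i_k$ be the image of $\beta_E^{-1}(\varpi^i\nabla(E)_{\mathcal V})$ in $\Delta(E)_k$. Then*
$$\sum_{i>0}[\Delta(E)_k^i]=\sum_{E'}\nu(J_{E,E'})\,[\Delta(E')_k].$$

*Proof.* For a height one prime $\mathfrak p$ of $Z$, write
$$[Q(E)_{\mathfrak p}]=\sum_{E'}a_{E'}(\mathfrak p)[\Delta(E')].$$
We claim that $\sum_{\mathfrak p}a_{E'}(\mathfrak p)\,\mathfrak p$ is the divisor of $J_{E,E'}$.

Suppose $\mathfrak p$ has residue characteristic zero. Then $a_{E'}(\mathfrak p)$ can be computed over any deformation ring centered on a complex component of its zero set. By Theorem A or (4.2), we may use Proposition 5.1. It shows that $a_{E'}(\mathfrak p)=0$ unless $z_E-z_{E'}$ is a positive integer on that component, in which case $u^\delta=1$ there.

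On the component $u=e^{2\pi im/\delta}$, with $1\le m\le\delta$, we may choose the center so that $z_E-z_{E'}=m$. The coefficient is then $n_{E,E'}(m)$.

So the complex divisor of $J_{E,E'}$ is defined over $F$. As $J_{E,E'}$ is a quotient of monic polynomials in $u$, it lies in $F(u)$. These polynomials have roots of unity as their roots, so they are units at the remaining height one primes. This proves the claim.

Every component of this divisor lies in the support of $Q(E)$. By the semisimplicity hypothesis, $J_{E,E'}$ therefore has a finite nonzero value in the fraction field of $\mathcal V$.

We may assume that $\mathcal V$ is complete. Let $\widehat Z$ be the completed local ring of $Z$ at the kernel of $Z\to k$. It is a regular local ring. Let $P$ be the projective cover over $\widehat Z$ of a simple module $\mathsf L$, and put
$$d_{E'}=\operatorname{rank}\operatorname{Hom}(P,\Delta(E'))=[\Delta(E')_k:\mathsf L].$$

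The order of $\det\operatorname{Hom}(P,\beta_E)$ at a height one prime of $\widehat Z$ is the length of $\operatorname{Hom}(P,Q(E))$ at that prime. By the claim and normality,
$$\det\operatorname{Hom}(P,\beta_E)=\text{unit}\cdot\prod_{E'}J_{E,E'}^{\,d_{E'}}.$$
Now apply $\nu$. The left side becomes the multiplicity of $\mathsf L$ in $Q(E)_{\mathcal V}$. By the theory of elementary divisors, this is its multiplicity in $\sum_{i>0}[\Delta(E)^i_k]$. ∎

**Proof of Theorem C.** Here $u=t$ and $\delta=2(z_E(L)-z_{E'}(L))$. Since $J_{E,E'}\in\mathbb Q(t)$, the exponent of $\Phi_d(t)$ in it can be read at the root $e^{2\pi i/d}$. That root corresponds to $m=\delta/d$. The exponent vanishes for $d=1,2$, because $\mathcal H$ is semisimple at $t=\pm1$. ∎

For example, if $W=\mathfrak S_3$ has reflection representation $V$ and $q=t^2$, then
$$J_{1,V}=J_{V,\rm sgn}=\Phi_3(q),\qquad J_{1,\rm sgn}=\Phi_2(q)/\Phi_3(q).$$

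**Corollary 5.3.** *The module $\Delta(E)_k$ is irreducible if and only if $\nu(J_{E,E'})=0$ for all $E'$. For $E''\neq E$,*
$$[\Delta(E)_k:\mathsf L(E'')]\le\sum_{E'}\nu(J_{E,E'})\,[\Delta(E')_k:\mathsf L(E'')],$$
*and the left side is nonzero whenever the right side is.*

*Proof.* The term $\Delta(E)^1_k$ is the radical of $\Delta(E)_k$, and the classes of standard modules are linearly independent. ∎

## 6. Some related applications

Let $G$ be a finite group of Lie type with system $(W,S,L)$ and parameter $q=t^2$. Let $k$ be algebraically closed, of good characteristic $r$ different from the defining characteristic.

The entries of $D^+$ are the numbers $[\Delta(E)_k:\mathsf L(E')]$, with columns indexed by $E$. The matrix $D$ consists of some of the rows of $D^+$, and it is a submatrix of the decomposition matrix of $G$ [DPS22, Ths. 5.2.2(b) and 5.3.1(a)]. In this embedding, column $E$ belongs to the constituent of $\operatorname{Ind}_B^G1$ attached to $E\otimes\mathrm{sgn}$. In particular, the trivial character of $W$ labels the Steinberg character.

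### 6.1. Decomposition matrices

Corollary 5.3 applies to each row of $D$. It thus gives recursive bounds, and a criterion for vanishing, for these decomposition numbers of $G$ at every good prime. At large primes we have more.

**Corollary 6.1.** *Let $d$ be the order of $t$ in $k$. If $r$ is sufficiently large in terms of $(W,S,L)$, then $D^+$ is the decomposition matrix of $\mathcal O_{2L/d}$.*

*Proof.* Only finitely many $\Phi_d$ occur in the functions $J_{E,E'}$. For the other $d$, both matrices are the identity. For each remaining $d$, Theorem B identifies the decomposition matrix at $t=e^{2\pi i/d}$. The absolutely simple modules of this specialization remain simple modulo almost all primes of $\mathbb Z[e^{2\pi i/d}]$. ∎

In type $B$, when the parameter of the symmetric subgroup is not $1$, these multiplicities are values of affine parabolic Kazhdan–Lusztig polynomials [RSVV, Lo, We].

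### 6.2. The rank of $D$

The rank of $D$ is the number of irreducible $A_k$-modules. We count them over any algebraically closed field $k$, of good characteristic or not.

For $J\subseteq S$, put $P_J=\sum_{w\in W_J}q^{L(w)}$. In this subsection, $L(w)$ denotes the value of the weight function. Call $J$ *cuspidal* if the polynomial $P_J/P_I$ vanishes in $k$ for every $I\subsetneq J$.

We recall some facts from [Ho, BH]. Let $\mathcal G$ be the groupoid whose arrows $J\to J'$ are the $w\in W$ carrying the simple roots of $J$ onto those of $J'$. Let $N_J$ be its group at $J$. An *elementary* arrow is one of the form $v=w_{0,J\cup\{s\}}w_{0,J}$ with $s\notin J$. Call it *closed* if its source and target agree.

Every arrow is a product of elementary arrows with lengths adding, and $\ell(vw)=\ell(w)\pm\ell(v)$ for elementary $v$. The arrows leaving $J$ correspond to the chambers of the restricted hyperplane arrangement on the fixed space of $W_J$. Closed arrows correspond to crossing the reflecting hyperplanes of a Coxeter group $R_J$, and $N_J=R_J\rtimes\Omega_J$.

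Consequently, the elements of $\Omega_J$ are products of non-closed elementary arrows. Each simple reflection of $R_J$ has the form $g^{-1}vg$, where $v$ is closed and $g$ is such a product. Give this reflection the parameter $q^{L(v)}$, and let $\mathcal H_k(N_J)=\mathcal H_k(R_J)\rtimes\Omega_J$ be the resulting extended Hecke algebra.

**Theorem 6.2.** *The number of irreducible $A_k$-modules is*
$$\sum_J|\operatorname{Irr}\mathcal H_k(N_J)|,$$
*where $J$ runs over the cuspidal subsets of $S$ up to conjugacy.*

The proof follows the pattern of Howlett–Lehrer theory [HL]. Related algebras occur in [GHM] and [LS].

*Proof.* Put $x_J=\sum_{w\in W_J}T_w$. The module $\operatorname{Hom}(x_J\mathcal H,x_I\mathcal H)\cong x_I\mathcal H\cap\mathcal Hx_J$ has a basis
$$\phi_w=\sum_{y\in W_IwW_J}T_y,$$
indexed by the minimal double coset representatives [DPS98, §2]. Composition through $J$ is multiplication followed by division by $P_J$. The map $\phi_w$ factors through the subset $I\cap wJw^{-1}$. It is an isomorphism if $w$ is an arrow of $\mathcal G$.

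Let $B_J$ be the quotient of $k\otimes\operatorname{End}(x_J\mathcal H)$ by the ideal $\mathfrak I$ spanned by the maps which factor through subsets of smaller size.

Given an irreducible $A_k$-module, consider the subsets $J$ of least size whose idempotents do not kill it. By the factorization just noted, any two of them are conjugate. So the number we seek is $\sum_J|\operatorname{Irr}B_J|$, summed over all $J$ up to conjugacy.

For $I\subset J$, the natural composite $J\to I\to J$ is the scalar $P_J/P_I$. Hence $B_J=0$ unless $J$ is cuspidal.

Assume that $J$ is cuspidal. Let $\tau$ be the coefficient of the identity in $\operatorname{End}(x_J\mathcal H)$. For $\phi_w:I\to J$ and $\phi_{w'}:J\to I$, the symmetrizing form of $\mathcal H$ gives
$$\tau(\phi_w\phi_{w'})=\delta_{w',w^{-1}}\,q^{L(w)}\,P_J/P_{J\cap wIw^{-1}}.\tag{6.1}$$
If $|I|<|J|$, this vanishes in $k$. So the ideal $\mathfrak I$ lies in the radical of the form $\tau$.

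Taking $I=J$ in (6.1) shows that this radical is spanned by the $\phi_w$ with $w\notin N_J$. These elements lie in $\mathfrak I$. Thus $B_J$ has the basis
$$\theta_w=t^{-L(w)}\phi_w\qquad(w\in N_J).$$
We use the same notation for all arrows of $\mathcal G$ between conjugates of $J$. Then $\theta_w\theta_{w'}=\theta_{ww'}$ whenever the lengths add.

Let $v=w_{0,J\cup\{s\}}w_{0,J}$. The product $\theta_{v^{-1}}\theta_v$ involves only elements of $N_J\cap W_{J\cup\{s\}}$. By (6.1), the coefficient of the identity is $1$. If $v$ is not closed, this group is trivial, and so $\theta_{v^{-1}}\theta_v=1$.

If $v$ is closed, then $\theta_v^2=1+b\theta_v$ for some scalar $b$. The index representation gives the character $\phi_w\mapsto q^{L(w)}P_J/P_{J\cap wJw^{-1}}$. It descends to the character $\theta_w\mapsto t^{L(w)}$ of $B_J$. Hence $b=t^{L(v)}-t^{-L(v)}$.

It follows that $\theta_v\theta_w=\theta_{vw}$, unless $v$ is closed and $\ell(vw)<\ell(w)$. In that case there is an additional term $b\theta_w$. Apply this rule to the factorizations of the elements of $\Omega_J$ and of the simple reflections $g^{-1}vg$. It yields the normalized multiplication table of $\mathcal H_k(N_J)$. Therefore $B_J\cong\mathcal H_k(N_J)$. ∎

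### 6.3. The matrix $D^+$

**Theorem 6.3.** *Let $G=\mathrm{PGU}_4(q)$, and let $r\geq5$ divide $q+1$. With columns labelled by the constituents of $\operatorname{Ind}_B^G1$ as above, $D^+$ is not a submatrix of the decomposition matrix of $G$.*

*Proof.* Here $W=\langle s,s'\rangle$ has type $B_2$, with $L(s)=2$ and $L(s')=1$. Its two-sided cells are totally ordered, so the choice of height function is immaterial. The values of $z_E(L)$ are $6,2,0,-2,-6$. The first two belong to the trivial character and to the linear character $\varepsilon$ with $\varepsilon(s)=1$ and $\varepsilon(s')=-1$.

We have $n_{1,\varepsilon}(1)=0$ and $n_{1,\varepsilon}(2)=1$, so $J_{1,\varepsilon}=t^2+1$. Apply Corollary 5.3 to the local ring of $k[t,t^{-1}]$ at the given root of $t^2+1$. It gives $[\Delta(1)_k:\mathsf L(\varepsilon)]=1$.

Order the unipotent characters of $G$ as $\rho_4,\rho_{31},\rho_{2^2},\rho_{21^2},\rho_{1^4}$. Then $1$ labels $\rho_{1^4}$ and $\varepsilon$ labels $\rho_{21^2}$. So $D^+$ has the row $(0,0,0,1,1)$.

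Let $T$ be a maximal torus of $G$ of order $(q+1)^3$. If $\zeta$ has order $r$, then $\operatorname{diag}(\zeta,\zeta^{-1},\zeta^2,\zeta^{-2})$ is regular in the dual group. It defines a character $\theta$ of $T$ of order $r$ in general position. The Deligne–Lusztig character $R_T(\theta)$ is irreducible. On $r$-regular elements it agrees with
$$R_T(1)=\rho_4-3\rho_{31}+2\rho_{2^2}-3\rho_{21^2}+\rho_{1^4};$$
see [C, Chs. 7 and 13].

Therefore every row of the decomposition matrix of $G$, restricted to these five columns, has non-negative scalar product with $(1,-3,2,-3,1)$. The row $(0,0,0,1,1)$ gives $-2$. ∎

The last step is the standard way to bound decomposition numbers from below. The decomposition matrices of small unitary groups are computed in [DM].

In this example the cuspidal subsets are $\emptyset$, $\{s'\}$ and $S$. Theorem 6.2 gives $\operatorname{rank}D=2+1+1=4$, whereas the rank is $5$ when $r\nmid|G|$. So $D$ depends on $q$ modulo $r$. The independence of $q$ asserted in [DPS22, Th. 5.3.1(b)] needs this qualification; we have not used it.

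## 7. Open problems

**Problem 1.** Can the integer $N$ in Theorem A be chosen so that its prime factors divide $|W|$?

**Problem 2.** Restrict a row of the decomposition matrix of $G$ to the constituents of $\operatorname{Ind}_B^G1$. For large $r$, is the result always a non-negative integral combination of rows of $D^+$? This is compatible with Theorem 6.3, and it would give lower bounds for the decomposition numbers of $G$.
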